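\documentclass{amsart}
\usepackage{times,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Minimal models and the Burge transform]{Non-unitary minimal models, the Burge
transform and $N=1,2$ superconformal characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the character identities of Deka and Schilling for the $N=1$
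models $SM(p',2p+p')$ and $SM(p',3p'-2p)$ and for the $N=2$ model with central charge
$c=3(1-\frac{2p}{p'})$. The proof includes the underlying polynomial identities for
$M(p,p')$, which we derive from the $q$-Saalsch\"utz sum and the $q$-Pascal rule.
All normalization constants are explicit, and a factor missing from the original
formulas is restored.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
The Burge transform~\cite{Burge} is a form of the $q$-Saalsch\"utz sum which acts on
polynomials with two size parameters. It comes in two versions, and they can be
composed in any order. Unlike the Bailey chain, it can therefore follow the Euclidean
algorithm applied to the labels $p,p'$ of a minimal model.

Foda and Quano~\cite{FQ} used Bailey's lemma to pass from polynomial identities for one
conformal field theory to character identities for another. Berkovich, McCoy and
Schilling~\cite{BMS1} reached $N=1$ and $N=2$ superconformal models in this way from
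the unitary minimal models. Deka and Schilling~\cite{DS} started from general
$M(p,p')$. They obtained Bose--Fermi identities for $SM(p',2p+p')$, for
$SM(p',3p'-2p)$, and for the vacuum character and a Ramond character of the $N=2$
model with $c=3(1-\frac{2p}{p'})$.

The difficult part of their result is its input, a polynomial identity for $M(p,p')$
whose two boundary labels are arbitrary Takahashi lengths. Berkovich, McCoy and
Schilling~\cite{BMS2}, following~\cite{BM}, proved it together with many further cases
by a long series of telescopic expansions which establish recurrences in the system
size. Foda and Welsh~\cite{FW} proved it with weighted lattice paths, using dilation,
insertion and motion of particles, duality, extension and truncation, and particle
annihilation. Welsh~\cite{Welsh} extended the path method to all labels. Foda, Lee and
Welsh~\cite{FLW} used the Burge transform instead, but only for the characters
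$\chi_{r,s}$ in which $s/r$ is a truncation of the continued fraction of $p'/p$. This
leaves one free Takahashi label, whereas~\cite{DS} needs two.

In this paper we prove the identities of~\cite{DS}, together with the polynomial
identity, without paths, recurrences in the system size, or Bailey pairs. We regard the
model and its two boundary labels as three vectors in $\Z^2$. With a suitable
normalization the Burge transform simply applies one matrix to all three. The only
other move needed is to exchange the two unit vectors at a boundary. One application of
the $q$-Pascal rule gives this move and also the start of the induction. The $N=1$
identities then follow from the $q$-Gauss sum, and the $N=2$ identities from a
telescoping sum.

The order of our moves is the algebraic counterpart of the order of the path
transformations in~\cite{FW}. Cancellation after a Pascal step is used for particular
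identities in~\cite{FLW,Warnaar}, and the range of validity of the Burge transform is
discussed in~\cite{SW,Warnaar}. Our contribution is the vector normalization and the
general boundary relation of Lemma~\ref{lem:wall}, which let these tools handle two
independent labels at once. As in~\cite{DS}, the bosonic expressions for the
superconformal characters are taken from the literature. Beyond them we use only three
classical summations.

Section~\ref{sec:burge} proves the polynomial identity. Sections~\ref{sec:N1}
and~\ref{sec:N2} deduce the $N=1$ and $N=2$ identities, and section~\ref{sec:end}
contains closing remarks. Our formulas correct those of~\cite{DS} by a factor $q^{L/2}$
when the boundary label $b$ equals $1$; see the end of section~\ref{sec:fermi}. All
comparisons refer to the December 2004 version of that paper.

\section{The Burge transform}\label{sec:burge}

Let $(x)_n=\prod_{k=0}^{n-1}(1-xq^k)$, and put $1/(q)_n=0$ for $n<0$. In infinite sums
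we take $0<q<1$. Congruences are modulo $2$. Define
\[
\qb{n+m}{m}=\frac{(q)_{n+m}}{(q)_n(q)_m}\quad(n,m\in\Z_{\ge0}),\qquad
\qb{n+m}{m}'=\frac{(q^{n+1})_m}{(q)_m}\quad(n\in\Z,\ m\in\Z_{\ge0}),
\]
and let each symbol be zero for all other $n,m$. The two agree when $n+m\ge0$. We use
the $q$-binomial theorem, a limit of the $q$-Gauss sum, and the $q$-Saalsch\"utz
sum~\cite[(II.4), (II.5), (II.12)]{GR}:
\begin{gather}
(-x)_n=\sum_{k}x^{n-k}q^{\binom{n-k}{2}}\qb{n}{k},\label{eq:binom}\\
\sum_{n\ge0}\frac{(x)_n(-w/x)^nq^{\binom n2}}{(q)_n(w)_n}
=\frac{(w/x)_\infty}{(w)_\infty},\label{eq:gauss}\\
\sum_{h=0}^n\frac{(x)_h(y)_h(q^{-n})_h\,q^h}{(q)_h(w)_h(xyq^{1-n}/w)_h}
=\frac{(w/x)_n(w/y)_n}{(w)_n(w/xy)_n}.\label{eq:saal}
\end{gather}

\subsection{A symmetric form of the transform}
Write vectors in $\Z^2$ as $\bx=(x_+,x_-)$, order them componentwise, and identify the
signs $\pm$ with $\pm1$. Put
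\begin{gather*}
\f_+=(1,0),\qquad \f_-=(0,1),\qquad \one=(1,1),\qquad \Delta_\ep=\f_{-\ep}-\f_\ep,\\
\hgt\bx=x_++x_-,\qquad \omega(\bx,\by)=x_+y_--x_-y_+.
\end{gather*}
We call $\f_\pm$ the unit vectors. Let $U_\ep$ be the linear map which replaces $x_\ep$
by $\hgt\bx$. It preserves $\omega$, fixes $\f_\ep$, and sends $\f_{-\ep}$ to $\one$.

The centered binomials
\[
\langle n,m\rangle=q^{-nm/2}\qb{n+m}{m},\qquad
\langle n,m\rangle'=q^{-nm/2}\qb{n+m}{m}'
\]
are invariant under $q\to q^{-1}$. For $\bM,\bg\in\Z^2$ define
\[
T(\bM;\bg)=\Bigl\langle\frac{M_+-g_+}{2},\frac{M_-+g_-}{2}\Bigr\rangle
\Bigl\langle\frac{M_++g_+}{2},\frac{M_--g_-}{2}\Bigr\rangle .
\]
This vanishes unless $M_\pm\ge|g_\pm|$ and $M_\pm\equiv g_\pm$. It is unchanged by
$q\to q^{-1}$, by $\bg\to-\bg$, and by interchanging the coordinates of both vectors.

\begin{lemma}[Burge transform]\label{lem:burge}
Let $g_+g_-\ge-1$ and $L\ge1$. For $\bN\in\Z^2$ with $N_\ep=L$,
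\begin{equation}\label{eq:T1}
T(\bN;U_\ep\bg)=\sum_{\hgt\bM=L}
\Bigl\langle\frac{N_{-\ep}-M_{-\ep}}{2},L\Bigr\rangle\,T(\bM;\bg).
\end{equation}
Moreover,
\begin{equation}\label{eq:T2}
q^{\frac14g_+\hgt\bg}\qb{L}{\frac12(L+\hgt\bg)}
=\sum_{\hgt\bM=L}q^{\frac14LM_+}\,T(\bM;\bg).
\end{equation}
\end{lemma}

\begin{proof}
By symmetry take $\ep=-$. We may assume $N_+\equiv g_+$ and $L\equiv\hgt\bg$, since
otherwise both sides of \eqref{eq:T1} vanish. Suppose $L<|g_+-g_-|$. Then
$g_+g_-\ne-1$, for in that case $L$ is even and $|g_+-g_-|=2$. Hence
$L<|g_+|+|g_-|=|\hgt\bg|$, and again both sides vanish.

So let $a=\frac12(L-g_++g_-)$ and $a'=L-a$ be nonnegative integers. Put
$k=\frac12(N_+-g_+)$, $l=\frac12(N_++g_+)$ and $h=\frac12(N_+-M_+)$. After
multiplication by $q^{(N_+L-g_+\hgt\bg)/4}$, equation \eqref{eq:T1} reads
\[
\qb{a+l}{k}\qb{a'+k}{l}
=\sum_{h\ge0}q^{(k-h)(l-h)}\qb{a+a'+h}{h}\qb{a}{k-h}\qb{a'}{l-h}.
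\]
By symmetry let $k\le l$. Both sides are zero if $k<0$ or $a'<l-k$. Otherwise this is
\eqref{eq:saal} with $(x,y,w,n)=(q^{-a},q^{l-k-a'},q^{l-k+1},k)$, summed in reverse
order.

For \eqref{eq:T2}, multiply \eqref{eq:T1} by $q^{N_+L/4}(q)_L$ and let
$N_+\to\infty$ with $N_+\equiv g_+$.
\end{proof}

\subsection{Bosonic polynomials for $M(p,p')$}
Throughout, $\sum_{i,\eta}$ runs over $i\in\Z$ and $\eta=\pm1$. The Forrester--Baxter
polynomials~\cite{FB} are
\begin{equation}\label{eq:B}
B^{(p,p')}_{r,s}(L,b;q)=\sum_{i,\eta}\eta\,q^{E^{(p,p')}_{r,s}}\qb{L}{\frac12(L+d)},
\qquad d=2ip'+b-\eta s,
\end{equation}
where
\[
E^{(p,p')}_{r,s}=i(ipp'+rp'-\eta sp)+\tfrac12(1-\eta)rs.
\]
We refine them as follows. For $\bP,\bb,\bs,\bM\in\Z^2$ with $\bP\ge\one$, let
\begin{equation}\label{eq:W}
\begin{gathered}
W_\bP(\bb,\bs;\bM)=\sum_{i,\eta}\eta\,q^{\phi}\,T(\bM;\bg),\\
\bg=2i\bP+\bb-\eta\bs,\qquad
\phi=\tfrac i2\,\omega(\bb+\eta\bs,\bP)-\tfrac\eta4\,\omega(\bb,\bs).
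\end{gathered}
\end{equation}
This finite sum vanishes unless $\bM\ge\zero$. The symmetries of $T$ give three
properties.
\begin{itemize}
\item[(S1)] Interchanging $\bb$ and $\bs$ replaces $q$ by $q^{-1}$. (Substitute
$i\to-\eta i$.)
\item[(S2)] Interchanging the coordinates of all four vectors replaces $q$ by $q^{-1}$.
\item[(S3)] $W_\bP(\zero,\bs;\bM)=W_\bP(\bP,\bs;\bM)=0$. (The term $(i,\eta)$ cancels
the term $(-i,-\eta)$, respectively $(-1-i,-\eta)$.)
\end{itemize}

Call $(\bP,\bb,\bs)$ \textbf{admissible} if each of $\bb,\bs$ is a unit vector or a
vector $\bx\ne\bP$ with $\one\le\bx\le\bP$, and if $(b_+-s_+)(b_--s_-)\ge-1$. In that
case every $\bg$ in \eqref{eq:W} with $(i,\eta)\ne(0,1)$ is nonzero and satisfies
$\bg\ge\zero$ or $\bg\le\zero$. Two facts follow. First,
\begin{equation}\label{eq:ht0}
\hgt\bg=0\quad\text{only if}\quad(i,\eta)=(0,1)\ \text{ and }\ \hgt\bb=\hgt\bs.
\end{equation}
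Second, Lemma~\ref{lem:burge} applies to every term. As $U_\ep$ preserves $\phi$, we
get for $N_\ep=L\ge1$
\begin{equation}\label{eq:step}
W_{U_\ep\bP}(U_\ep\bb,U_\ep\bs;\bN)=\sum_{\hgt\bM=L}
\Bigl\langle\frac{N_{-\ep}-M_{-\ep}}{2},L\Bigr\rangle\,W_\bP(\bb,\bs;\bM).
\end{equation}

Write an admissible triple as $\bP=(p,p'-p)$, $\bb=(r,b-r)$,
$\bs=(\bar s,s-\bar s)$. Then $\hgt\bg=d$, and expansion shows that
\[
E^{(p,p')}_{r,s}=\phi+\tfrac14g_+\hgt\bg+\kappa_0,\qquad
\kappa_0=\tfrac14(2rs-rb-\bar ss).
\]
Hence \eqref{eq:T2} gives, for $L\ge1$,
\begin{equation}\label{eq:BW}
B^{(p,p')}_{r,s}(L,b;q)=q^{\kappa_0}\sum_{\hgt\bM=L}q^{\frac14LM_+}W_\bP(\bb,\bs;\bM).
\end{equation}

\begin{lemma}[Boundary relation]\label{lem:wall}
Let $\bP\ge\one$, and let $\bs$ be a unit vector or satisfy $\one\le\bs\le\bP$. For
$\bM\ne\zero$,
\[
W_\bP(\f_\ep,\bs;\bM)=q^{-\ep(M_\ep+1)/4}\,W_\bP(\one,\bs;\bM-\f_{-\ep}).
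\]
\end{lemma}

\begin{proof}
By (S2) take $\ep=+$. The $q$-Pascal rule
\[
\langle n,m\rangle=q^{m/2}\langle n-1,m\rangle+q^{-n/2}\langle n,m-1\rangle
\]
holds for all $(n,m)\ne(0,0)$. Put $\bx=2i\bP-\eta\bs$ and apply the rule to the second
factor of $T(\bM;\bx+\f_+)$:
\begin{multline*}
q^{x_-/4}\,T(\bM;\bx+\f_+)=q^{M_-/4}\,T(\bM-\f_+;\bx)\\
+q^{-(M_++1)/4}\,q^{(x_--x_+)/4}\,T(\bM-\f_-;\bx+\one).
\end{multline*}
This can fail only if the second factor is $\langle0,0\rangle$ and the first is
nonzero, that is, if $\bx=(-M_+-1,M_-)$ and $\bM\ge\zero$. But $\bx\ge\one$,
$\bx\le-\one$, or $\pm\bx$ is a unit vector. So failure would force $\bx=-\f_+$ and
$\bM=\zero$, which is excluded.

Now $\phi=\frac14\omega(\bb,\bx)+\frac{\eta i}{2}\omega(\bs,\bP)$, and
$\omega(\bb,\bx)$ equals $x_-$, $0$, $x_--x_+$ for $\bb=\f_+,\zero,\one$. Multiply the
displayed identity by $\eta q^{\eta i\omega(\bs,\bP)/2}$ and sum over $i,\eta$. The
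first term on the right gives a multiple of $W_\bP(\zero,\bs;\bM-\f_+)$, which is zero
by (S3). The other two terms give the lemma.
\end{proof}

We draw two consequences. Taking $\bP=\one$ and using (S3), with \eqref{eq:ht0} for
$\bM=\zero$, we find
\begin{equation}\label{eq:seed}
W_\one(\f_\ep,\f_\ep;\bM)=\delta_{\bM,\zero}.
\end{equation}
Next, comparing the lemma for $\ep$ and $-\ep$ gives, for $\hgt\bM=L\ge1$,
\[
W_\bP(\f_{-\ep},\bs;\bM-\Delta_\ep)=q^{\ep(L+1)/4}\,W_\bP(\f_\ep,\bs;\bM).
\]
By (S1) the same holds in the argument $\bs$, with the inverse power of $q$. Thus let
$(\bP,\bb,\bs)$ be admissible, and obtain $\bb^*=\bb+u\Delta_\ep$ and
$\bs^*=\bs+v\Delta_\ep$ by either keeping a vector or replacing one unit vector by the
other. Then for $\hgt\bM=L\ge1$
\begin{equation}\label{eq:swap}
W_\bP\bigl(\bb^*,\bs^*;\bM-(u+v)\Delta_\ep\bigr)
=q^{\ep(u-v)(L+1)/4}\,W_\bP(\bb,\bs;\bM).
\end{equation}

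\subsection{Fermionic formulas for $M(p,p')$}\label{sec:fermi}
Let $p<p'<2p$ be coprime. The subtractive Euclidean algorithm gives a unique
factorization
\[
(p,p'-p)=U_{\ep_1}\cdots U_{\ep_{t+1}}\one,\qquad t\ge0,\quad\ep_1=+.
\]
Put $\ep_0=+$ and $\ep_{t+2}=\ep_{t+1}$, and call $j$ a \textbf{turn} if
$\ep_j\ne\ep_{j+1}$. Fix $0\le\beta,\sigma\le t+1$ and define the labels by
\begin{equation}\label{eq:labels}
(r,b-r)=U_{\ep_1}\cdots U_{\ep_\beta}\f_{-\ep_\beta},\qquad
(\bar s,s-\bar s)=U_{\ep_1}\cdots U_{\ep_\sigma}\f_{-\ep_\sigma}.
\end{equation}
For $0\le j\le t+1$ let $u_j=\delta_{j,\beta}-1$ if $j$ is a turn with $j\ge\beta$, and
$u_j=\delta_{j,\beta}$ otherwise. Define $v_j$ in the same way from $\sigma$. Let
$A_j=v_j$ if $\ep_j=+$, and $A_j=u_j$ if $\ep_j=-$.

Given $\m=(m_1,\dots,m_t)$, set $m_0=L$ and $m_{t+1}=m_{t+2}=0$. For $1\le j\le t+1$
define $n_j$ by
\begin{equation}\label{eq:mn}
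n_j+m_j=\tfrac12(m_{j-1}+\mu_j+u_j+v_j),\qquad
\mu_j=\begin{cases}m_j-m_{j+1}&\text{if $j$ is a turn,}\\
m_{j+1}&\text{otherwise.}\end{cases}
\end{equation}
For $j\le t$ this has the form $2n_j=L\delta_{j,1}+u_j+v_j-(C\m)_j$, which defines a
$t\times t$ matrix $C$. Dot products below run over $1\le j\le t$. Put
\[
\Phi(L,\m;q)=q^{\frac14\m\cdot C\m-\frac12A\cdot\m}
\prod_{j=1}^{t+1}\qb{n_j+m_j}{m_j}',\qquad
\kappa=\kappa_0+\frac14\sum_{j=0}^{t+1}\ep_j(u_j-v_j).
\]

\begin{theorem}\label{thm:poly}
For all $L\ge0$,
\begin{equation}\label{eq:poly}
B^{(p,p')}_{r,s}(L,b;q)=q^{\kappa+\frac12u_0L}\sum_{\m\in\Z_{\ge0}^t}\Phi(L,\m;q).
\end{equation}
Only finitely many terms are nonzero, and each has nonnegative coefficients.
\end{theorem}

The sum in \eqref{eq:poly} is the fermionic sum of~\cite[Section 4]{BMSW}
and~\cite[Section 2.3]{DS}. In their notation, the runs of the word
$\ep_1\cdots\ep_{t+1}$ have lengths $\nu_0,\dots,\nu_{n_0-1},\nu_{n_0}+1$, the turns
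are $t_1,\dots,t_{n_0}$, and $t=t_{n_0+1}$. Our $C$ is their matrix $B$, and $u,v,A$
are their vectors. Integrality of $n_{t+1},n_t,\dots$ fixes in turn the parities of
$m_t,m_{t-1},\dots$, and this is their restriction $\m\equiv Q_{\mathbf u,\mathbf v}$.
Finally let $\by_k=(\bar y_k,y_k-\bar y_k)$ be formed from their recursively defined
integers, and put $t_0=-1$. Induction on $j$ shows that for
$t_k<j\le t_{k+1}+\delta_{k,n_0}$ the product $U_{\ep_1}\cdots U_{\ep_j}$ sends
$\f_{\ep_j}$ to $\by_k$ and $\f_{-\ep_j}$ to $\by_{k-1}+(j-t_k)\by_k$. So
\eqref{eq:labels} says that $b$ and $s$ are the Takahashi lengths $\ell_{\beta+1}$ and
$\ell_{\sigma+1}$, and that $r$ is the truncated length $\bar\ell_{\beta+1}$.

The factor $q^{u_0L/2}$ occurs only for $\beta=0$, that is, for $(r,b)=(0,1)$. It is
absent from~\cite{DS}, but it is necessary. For example, if $(p,p')=(3,4)$ and
$\beta=\sigma=0$, the sum over $\m$ equals $1$ at both $L=0$ and $L=2$, while the left
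side of \eqref{eq:poly} equals $1$ and $q$.

\subsection{Proof of Theorem~\ref{thm:poly}}
For $0\le j\le t+1$ put $\bP_j=U_{\ep_{j+1}}\cdots U_{\ep_{t+1}}\one$ and
\[
\bb_j=\begin{cases}U_{\ep_{j+1}}\cdots U_{\ep_{\beta-1}}\one&\text{if $j<\beta$,}\\
\f_{\ep_{j+1}}&\text{if $j\ge\beta$,}\end{cases}
\qquad
\bb_j^*=\bb_j+u_j\Delta_{\ep_j}=
\begin{cases}\bb_j&\text{if $j<\beta$,}\\
\f_{-\ep_j}&\text{if $j=\beta$,}\\
\f_{\ep_j}&\text{if $j>\beta$.}\end{cases}
\]
Then $\bb_{j-1}=U_{\ep_j}\bb_j^*$ and $\bb_0^*=(r,b-r)$. Define $\bs_j$ and $\bs_j^*$
likewise from $\sigma$ and $v_j$. Both $\bb_j$ and $\bs_j$ occur before $\bP_j$ in the
strictly increasing chain
\[
\f_{\ep_{j+1}},\quad\one,\quad U_{\ep_{j+1}}\one,\quad
U_{\ep_{j+1}}U_{\ep_{j+2}}\one,\quad\dots,\quad\bP_j.
\]
Hence $(\bP_j,\bb_j,\bs_j)$ and $(\bP_j,\bb_j^*,\bs_j^*)$ are admissible, and
$\hgt\bb_j=\hgt\bs_j$ only if $\bb_j=\bs_j$.

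For the moment let all the $m_j$ be free variables, and set
\[
G_j(m_j,m_{j+1})=W_{\bP_j}(\bb_j,\bs_j;\bM),\qquad\text{where }
\hgt\bM=m_j,\quad M_{\ep_{j+1}}=m_{j+1}.
\]
Note that $M_{\ep_j}=\mu_j$, and that $G_j$ vanishes unless $0\le m_{j+1}\le m_j$. By
\eqref{eq:ht0} and \eqref{eq:seed},
\begin{equation}\label{eq:G0}
G_j(0,m_{j+1})=\delta_{m_{j+1},0}\,\delta_{\bb_j,\bs_j},\qquad
G_{t+1}(m_{t+1},m_{t+2})=\delta_{m_{t+1},0}\,\delta_{m_{t+2},0}.
\end{equation}
We claim that for $1\le j\le t+1$ and $m_{j-1},m_j\ge0$,
\begin{equation}\label{eq:rec}
G_{j-1}(m_{j-1},m_j)=q^{\ep_j(u_j-v_j)(m_j+1)/4}
\sum_{m_{j+1}\ge0}\langle n_j,m_j\rangle'\,G_j(m_j,m_{j+1}).
\end{equation}
Write $\ep=\ep_j$. The left side is
$W_{U_\ep\bP_j}(U_\ep\bb_j^*,U_\ep\bs_j^*;\bN)$ with $N_\ep=m_j$ and
$N_{-\ep}=m_{j-1}-m_j$.

Suppose $m_j\ge1$. Apply \eqref{eq:step}, write its summation variable as
$\bM^*=\bM-(u_j+v_j)\Delta_\ep$, and apply \eqref{eq:swap}. Since
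$M^*_\ep=\mu_j+u_j+v_j$, we have $\frac12(N_{-\ep}-M^*_{-\ep})=n_j$. This gives
\eqref{eq:rec} without the prime. If $G_j(m_j,m_{j+1})\ne0$, then $\bM^*\ge\zero$ by
\eqref{eq:swap}. In that case $n_j+m_j=\frac12(m_{j-1}+M^*_\ep)\ge0$, so the prime
makes no difference.

Suppose $m_j=0$. The terms on the left are multiples of
$T(m_{j-1}\f_{-\ep};U_\ep\bg)$ with $\bg=2i\bP_j+\bb_j^*-\eta\bs_j^*$, and they vanish
unless $\hgt\bg=0$. By \eqref{eq:ht0} and \eqref{eq:G0}, both sides of \eqref{eq:rec}
are zero unless $\bb_j=\bs_j$, and then only $(i,\eta)=(0,1)$ contributes. For this
term put $w=u_j-v_j\in\{0,\pm1\}$, so that $\bg=w\Delta_\ep$ and
$U_\ep\bg=w\f_{-\ep}$. If $w\ne0$, then $\bb_j^*=\f_{-w\ep}$ and $\bs_j^*=\f_{w\ep}$.
So in all cases $\phi=-\frac14\omega(\bb_j^*,\bs_j^*)=\frac14\ep w$. The left side is
therefore $q^{\ep w/4}$ if $m_{j-1}\equiv w$, and zero otherwise. The right side is
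$q^{\ep w/4}\langle\frac12(m_{j-1}+u_j+v_j),0\rangle'$, which is the same. This proves
\eqref{eq:rec}.

Starting from \eqref{eq:G0}, use \eqref{eq:rec} for $j=t+1,\dots,1$ to expand $G_0$.
At each step there are finitely many nonzero terms, all with nonnegative coefficients.
Indeed, if this holds for $G_j$, then a nonzero term forces $G_j\ne0$, and we saw that
the new factor is then an ordinary centered binomial, or is $0$ or $1$.

Next, \eqref{eq:BW} and \eqref{eq:swap} at $j=0$ give for $L\ge1$
\[
B^{(p,p')}_{r,s}(L,b;q)
=q^{\kappa_0+\frac14(u_0-v_0)+\frac12u_0L}\sum_{m_1\ge0}q^{\frac14Lm_1}G_0(L,m_1).
\]
This also holds for $L=0$, where both sides equal $\delta_{\beta,\sigma}$ by
\eqref{eq:ht0} and \eqref{eq:G0}. (If $\beta=\sigma$, then $\kappa_0=0$ and
$u_0=v_0$.) Inserting the expansion of $G_0$, we obtain
\[
B^{(p,p')}_{r,s}(L,b;q)=q^{\kappa+\frac12u_0L}\sum_{\m}
q^{\frac14Lm_1+\frac14\sum_{j=1}^t\ep_j(u_j-v_j)m_j}
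\prod_{j=1}^{t+1}\langle n_j,m_j\rangle'.
\]
This is \eqref{eq:poly}, because $\ep_j(u_j-v_j)=u_j+v_j-2A_j$ and
\begin{equation}\label{eq:nm}
2\sum_{j=1}^{t+1}n_jm_j=Lm_1+(u+v)\cdot\m-\m\cdot C\m.
\end{equation}
The theorem is proved.\qed

\section{$N=1$ superconformal characters from $M(p,p')$}\label{sec:N1}

Let $\theta=0$ in the NS-sector and $\theta=1$ in the R-sector. The normalized
characters of $SM(P,P')$ are~\cite{Dobrev,GKO}
\begin{equation}\label{eq:N1}
\tilde\chi^{(P,P')}_{R,S}(q)=\frac{(-q^{(1+\theta)/2})_\infty}{(q)_\infty}
\sum_{i,\eta}\eta\,q^{\frac12E^{(P,P')}_{R,S}},\qquad\theta\equiv R-S.
\end{equation}
We use this as a definition for all integers $R,S$. The substitution $i\to-\eta i$
shows that $\tilde\chi^{(P,P')}_{R,S}=\tilde\chi^{(P',P)}_{S,R}$.

From now on $\theta\equiv b-s$. For $L\ge0$ with $L\equiv\theta$ put
\begin{equation}\label{eq:lambda}
\lambda_L=(-q^{(1+\theta)/2})_{(L-\theta)/2}
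=2^{-\theta}q^{-\theta/8}\sum_kq^{\frac12(\frac L2-k)^2}\qb{\frac12(L+\theta)}{k}.
\end{equation}
The second expression comes from \eqref{eq:binom}, using $2(-q)_n=(-1)_{n+1}$ when
$\theta=1$. For every integer $d\equiv\theta$,
\begin{equation}\label{eq:N1sum}
\sum_{L\equiv\theta}\frac{q^{L^2/8}\lambda_L}{(q)_L}\qb{L}{\frac12(L+d)}
=q^{d^2/8}\,\frac{(-q^{(1+\theta)/2})_\infty}{(q)_\infty}.
\end{equation}
To see this, take $d\ge0$, put $L=d+2n$, and apply \eqref{eq:gauss} with
$x=-q^{(d+1)/2}$ and $w=q^{d+1}$. We also note that $E^{(p,p')}_{r,s}$ is linear in
$(p,r)$, and that the number $d$ in \eqref{eq:B} satisfies
\begin{equation}\label{eq:dE}
d^2-(b-s)^2=4E^{(p',p')}_{b,s}.
\end{equation}

\subsection{The model $SM(p',2p+p')$}

\begin{theorem}\label{thm:N1a}
For $0<p<p'$ and all integers $r,s,b$,
\begin{equation}\label{eq:N1a}
\tilde\chi^{(p',2p+p')}_{s,2r+b}(q)=\sum_{L\equiv\theta}
\frac{q^{(L^2-(b-s)^2)/8}\lambda_L}{(q)_L}\,B^{(p,p')}_{r,s}(L,b;q).
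\end{equation}
In the setting of section~\ref{sec:fermi}, this character equals
\begin{multline}\label{eq:N1aF}
2^{-\theta}q^{\kappa-\frac18((b-s)^2+\theta)}
\sum_{L\equiv\theta}\sum_{k,\m}
\frac{q^{\frac14L^2+\frac12(k^2-kL+u_0L)}}{(q)_L}
\qb{\frac12(L+\theta)}{k}\Phi(L,\m;q).
\end{multline}
\end{theorem}

\begin{proof}
Insert \eqref{eq:B} in the right side of \eqref{eq:N1a} and sum over $L$ by
\eqref{eq:N1sum}. The same computation without the sign $\eta$ shows absolute
convergence. By \eqref{eq:dE}, the exponent of the term $(i,\eta)$ is
\[
E^{(p,p')}_{r,s}+\tfrac12E^{(p',p')}_{b,s}=\tfrac12E^{(2p+p',p')}_{2r+b,s},
\]
which gives \eqref{eq:N1a}. For \eqref{eq:N1aF}, substitute \eqref{eq:poly} and
\eqref{eq:lambda}.
\end{proof}

\subsection{The model $SM(p',3p'-2p)$}

\begin{theorem}\label{thm:N1b}
For $0<p<p'$ and all integers $r,s,b$,
\begin{equation}\label{eq:N1b}
\tilde\chi^{(p',3p'-2p)}_{s,3b-2r}(q)=\sum_{L\equiv\theta}
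\frac{q^{3(L^2-(b-s)^2)/8}\lambda_L}{(q)_L}\,B^{(p,p')}_{r,s}(L,b;q^{-1}).
\end{equation}
In the setting of section~\ref{sec:fermi}, this character equals
\begin{multline}\label{eq:N1bF}
2^{-\theta}q^{-\kappa-\frac18(3(b-s)^2+\theta)}
\sum_{L\equiv\theta}\sum_{k,\m}
\frac{q^{\frac12(L^2+k^2-kL-Lm_1-u_0L)}}{(q)_L}\\
\times q^{\frac12(2A-u-v)\cdot\m}\qb{\frac12(L+\theta)}{k}\Phi(L,\m;q).
\end{multline}
\end{theorem}

\begin{proof}
Inverting $q$ multiplies the binomial in \eqref{eq:B} by $q^{(d^2-L^2)/4}$. So
\eqref{eq:dE} gives
\begin{equation}\label{eq:dual}
B^{(p'-p,p')}_{b-r,s}(L,b;q)=q^{(L^2-(b-s)^2)/4}\,B^{(p,p')}_{r,s}(L,b;q^{-1}).
\end{equation}
Thus \eqref{eq:N1b} is \eqref{eq:N1a} with $(p,r)$ replaced by $(p'-p,b-r)$. By
\eqref{eq:nm},
\[
\Phi(L,\m;q^{-1})=q^{-\frac12Lm_1+\frac12(2A-u-v)\cdot\m}\,\Phi(L,\m;q).
\]
Substituting \eqref{eq:poly} and \eqref{eq:lambda} now gives \eqref{eq:N1bF}.
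\end{proof}

In~\cite{DS} the identities \eqref{eq:N1a} and \eqref{eq:N1b} appear with $L=2n+b-s$,
and with $B^{(p,p')}_{r,s}$ written as the equal polynomial
$q^{-\mathcal N_{r,s}}F^{(p,p')}_{r,s}$. Their explicit fermionic formulas are
\eqref{eq:N1aF} and \eqref{eq:N1bF}, with $(k,L,\m)$ collected into one vector and
with $\kappa$ in place of $k_{b,s}-\mathcal N_{r,s}$.

\section{$N=2$ character formulas}\label{sec:N2}

\subsection{The vacuum character and spectral flow}
Let $c=3(1-\frac{2p}{p'})$ with $p<p'$ coprime. For $x<0$ put
\[
\Psi(x)=\frac{(x)_\infty(q/x)_\infty}{(q)_\infty^2}\sum_{i\in\Z}q^{pi(p'i+1)}
\frac{1-q^{2p'i+1}}{(1-xq^{p'i})(1-q^{p'i+1}/x)}.
\]
Characters are traces of $q^{L_0-c/24}z^{T_0}$, and we take $z>0$. The vacuum character
in the NS-sector~\cite{EG,Klemm}, in the form used in~\cite{DS}, is
\[
\hat\chi^{NS}_{p,p'}(q,z)=q^{-c/24}\,\Psi(-zq^{1/2}).
\]
Spectral flow by one half~\cite{SS} replaces $L_0$ by $L_0-\frac12T_0+\frac c{24}$ and
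$T_0$ by $T_0-\frac c6$. It turns the vacuum module into the Ramond module of highest
weight $(\frac c{24},-\frac c6)$. Making these replacements in the trace gives the
Ramond character of~\cite{DS},
\[
\hat\chi^{R}_{p,p'}(q,z)=q^{c/24}z^{-c/6}\,\hat\chi^{NS}_{p,p'}(q,zq^{-1/2})
=z^{-c/6}\,\Psi(-z).
\]
Both sectors are therefore covered by one identity for $\Psi$.

\subsection{A telescoping sum}

\begin{theorem}\label{thm:N2}
For $0<p<p'$ and $x<0$,
\begin{equation}\label{eq:N2}
\Psi(x)=\sum_{n\ge0}\frac{(x)_n(q/x)_n}{(q)_{2n}}\,B^{(p,p')}_{0,1}(2n,1;q).
\end{equation}
\end{theorem}

\begin{proof}
Replace $i$ by $-i$ in the terms of \eqref{eq:B} with $\eta=1$ and combine them with
the terms with $\eta=-1$. Writing $a=p'i$, we get
\[
\frac{B^{(p,p')}_{0,1}(2n,1;q)}{(q)_{2n}}
=\sum_{i\in\Z}q^{pi(p'i+1)}\,\frac{q^{n-a}(1-q^{2a+1})}{(q)_{n-a}(q)_{n+a+1}}.
\]
Let $\tau_n=(x)_n(q/x)_n/\bigl((q)_{n-a-1}(q)_{n+a}\bigr)$. Then $\tau_0=0$ and
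$\tau_n\to(x)_\infty(q/x)_\infty/(q)_\infty^2$. Since
\[
(1-xq^n)(1-q^{n+1}/x)-(1-q^{n-a})(1-q^{n+a+1})=q^{n-a}(1-xq^a)(1-q^{a+1}/x),
\]
we have
\[
\frac{(x)_n(q/x)_n\,q^{n-a}}{(q)_{n-a}(q)_{n+a+1}}
=\frac{\tau_{n+1}-\tau_n}{(1-xq^a)(1-q^{a+1}/x)}.
\]
Summing first over $n$ and then over $i$ proves \eqref{eq:N2}. The order of summation
is immaterial, because the terms with fixed $i$ have one sign and the series for
$\Psi$ converges absolutely.
\end{proof}

\subsection{Fermionic formulas in the NS- and Ramond sectors}

\begin{theorem}\label{thm:N2F}
Let $p<p'<2p$ be coprime, and define $\Phi$ with $\beta=\sigma=0$. Put
$Q=n+\frac12(n-k_1)^2+\frac12(n-k_2)^2$. Then
\begin{equation}\label{eq:NS}
\hat\chi^{NS}_{p,p'}(q,z)=q^{-c/24}\sum_{n\ge0}\sum_{k_1,k_2,\m}
\frac{z^{k_2-k_1}q^{Q}}{(q)_{2n}}\qb{n}{k_1}\qb{n}{k_2}\Phi(2n,\m;q)
\end{equation}
and
\begin{multline}\label{eq:R}
z^{c/6}\,\hat\chi^{R}_{p,p'}(q,z)=1+(1+z^{-1})\sum_{n\ge1}\sum_{k_1,k_2,\m}
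\frac{z^{k_2-k_1}q^{Q+\frac12(k_1-k_2)}}{(q)_{2n}}\\
\times\qb{n-1}{k_1}\qb{n}{k_2}\Phi(2n,\m;q).
\end{multline}
\end{theorem}

\begin{proof}
Here $r=0$, $b=s=1$, $\kappa=0$ and $u_0=1$. So Theorem~\ref{thm:poly} reads
\[
B^{(p,p')}_{0,1}(2n,1;q)=q^n\sum_\m\Phi(2n,\m;q).
\]
Insert this in \eqref{eq:N2} at $x=-zq^{1/2}$ and at $x=-z$, and expand the two
products by \eqref{eq:binom}. In the second case first write
$(-z)_n=(1+z)(-zq)_{n-1}$ for $n\ge1$.
\end{proof}

At $z=1$, with $m_0=2n$, these are the $N=2$ fermionic formulas of~\cite{DS} with the
factor $q^n$ restored. Without it the series diverge, since $\Phi(2n,\zero;q)=1$. In
\eqref{eq:R} we have written the term $n=0$ separately. The linear term
$\frac12(k_1-k_2)$ agrees with the explicit sum in~\cite{DS}; the vector form printed
after that sum has the opposite sign.

\section{Conclusion}\label{sec:end}

Theorems~\ref{thm:N1a}, \ref{thm:N1b}, \ref{thm:N2} and~\ref{thm:N2F} give the
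character identities of~\cite{DS} in both sectors, with explicit fermionic sides for
all Takahashi lengths $b$ and $s$. The continued fraction enters only through the
recursion \eqref{eq:rec}, which is one Burge transform combined with the exchange
\eqref{eq:swap}. The primed binomials are needed only when $m_j=0$, as Foda and Welsh
also found~\cite{FW}.

The dual $N=2$ case, which~\cite{DS} announces without details, follows as well. Take
$\beta=\sigma=0$ and apply \eqref{eq:BW} to $\bb_0=\bs_0=\f_+$, omitting the last
exchange in the proof of Theorem~\ref{thm:poly}. This gives
$B^{(p,p')}_{1,1}(L,1;q)=\sum_\m\Phi(L,\m;q)$. By \eqref{eq:dual} and \eqref{eq:N2},
formulas \eqref{eq:NS} and \eqref{eq:R} then hold for the model $(p'-p,p')$, with its
own central charge, once $\Phi(2n,\m;q)$ is replaced by $q^{n^2-n}\Phi(2n,\m;q^{-1})$.
We have not treated explicit fermionic polynomials for labels which are not Takahashi
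lengths. They are not stated in~\cite{DS}, and can be found in~\cite{BMS2,Welsh}.

\end{document}
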